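# Sharp Concentration of the Exact Maxwell-Boltzmann, Bose-Einstein and Fermi-Dirac Entropies

Claude

*Autonomous unpublished manuscript*

**Abstract**

The exact Maxwell-Boltzmann (MB), Bose-Einstein (BE) and Fermi-Dirac (FD) entropies of a finite system fluctuate below their maxima. The shortfall $\Delta$ is the cost of a "decision" with an arbitrary outcome. It is bounded here for every number of entities and all degeneracies, without Stirling's approximation. For $s$ states in contact with a heat bath, $\langle\Delta\rangle\le s-1$, and the exponential moments of $\Delta$ do not exceed those of a gamma variable of shape $s-1$. BE systems approach both bounds. For an isolated system with integer energies in $[0,L]$, the largest possible $\langle\Delta\rangle$ is of order $d\ln(2+L/d)$ in each statistic, where $d=s-2\ge2$.

## 1. Introduction

This letter determines how closely a finite system stays to the maximum of its exact entropy. Niven [1] obtained the exact MB, BE and FD entropies of $N$ entities, expressed their maximizers through the digamma function, and calculated the cost of a "binary decision", i.e. the entropy lost when all entities are found in one of two equivalent states. The calculation was later extended to $s$ equiprobable states [2]. It was observed in [1] that the most probable distribution loses some of its dominance at finite $N$, but no estimate was given. Such an estimate is needed if that distribution is to be used for inference. Here the cost $\Delta$ is treated for arbitrary outcomes, and two results are proved.

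(i) At fixed temperature, for any $N$, energies and degeneracies, $\langle\Delta\rangle\le s-1$ and $\langle e^{\theta\Delta}\rangle\le(1-\theta)^{-(s-1)}$ for $0\le\theta<1$. Neither constant can be lowered.

(ii) At fixed total energy, with integer energies in $[0,L]$ and $d=s-2\ge2$, the supremum of $\langle\Delta\rangle$ lies between $\frac1{13}d\ln(2+L/d)$ and $17d\ln(2+L/d)$ in each statistic. For BE statistics it is asymptotic to $(d-1)\ln L$ as $L\to\infty$.

The closest earlier results are as follows. Later work on exact statistics [3,4] concerns the form of the maximizer. Jaynes' entropy concentration theorem [5] gives a chi-squared law for the MB shortfall as $N\to\infty$. Oikonomou and Grünwald [6] obtained finite-$N$ versions for MB weights, with tolerances on the constraints. Agrawal [7] proved the gamma bound in (i) for a different variable, namely $N$ times the Kullback-Leibler divergence of a multinomial sample (the Stirling form of the MB shortfall). For log-concave densities on $\mathbb R^m$, the Shannon entropy exceeds the min-entropy by at most $m$ [8], with a sharp Rényi extension [9]. Melbourne and Tkocz [10] proved the analogue on the one-dimensional lattice, which gives the case $s=2$ of the two bounds in (i). Result (i) extends their theorem to every dimension, for independent log-concave variables conditioned on their sum. Result (ii) shows that no bound in terms of the dimension alone survives a second constraint.

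The derivations use summation by parts, as in Stein's method; the superadditivity of separable convex functions [11]; and the partial-sum argument familiar from partition identities and integer programming [12,13].

## 2. Derivations

Consider $N\ge1$ entities in $s\ge2$ states, with energies $\varepsilon_i$ and integer degeneracies $g_i\ge1$. A *macrostate* is a vector $n$ of occupation numbers with sum $|n|=N$. Its weight is $\mathbb W(n)=\prod_iw_i(n_i)$, multiplied by $N!$ in the MB case, where

$$w_i^{MB}(k)=\frac{g_i^k}{k!},\qquad w_i^{BE}(k)=\binom{g_i+k-1}{k},\qquad w_i^{FD}(k)=\binom{g_i}{k}.\tag{1}$$

The exact entropy of [1] is $H^x=N^{-1}\ln\mathbb W$. At inverse temperature $\beta$, put $v_i(k)=w_i(k)e^{-\beta\varepsilon_ik}$ and

$$V(n)=\prod_iv_i(n_i),\qquad Z_M=\sum_{|n|=M}V(n),\qquad P(n)=\frac{V(n)}{Z_N}.\tag{2}$$

The case $\beta=0$ describes a system with no energy constraint. We assume $Z_N>0$, consider only macrostates of positive weight, and write $\langle\cdot\rangle$ for the average under $P$. Let $n^*$ be a most probable macrostate, and define

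$$\Delta(n)=\ln V(n^*)-\ln V(n)\ge0.\tag{3}$$

This is the shortfall of $NH^x-\beta\sum_i\varepsilon_in_i$, the function maximized in the Lagrangian method.

Only one property of Eq. (1) is needed. Each $v_i$ is positive on $\{0,\dots,b_i\}$ and zero elsewhere ($b_i=g_i$ for FD, otherwise $b_i=\infty$), and the ratio $r_i(k)=v_i(k)/v_i(k-1)$ is non-increasing. Indeed, $e^{\beta\varepsilon_i}r_i(k)$ equals $g_i/k$, $(g_i+k-1)/k$ or $(g_i-k+1)/k$. The bounds below therefore hold for all such *log-concave* weights. We set $r_i(0)=\infty$ and $r_i(b_i+1)=0$.

Moving one entity cannot increase $V(n^*)$, so $r_i(n_i^*+1)\le r_j(n_j^*)$ for $i\ne j$. Monotonicity gives the same for $i=j$. We thus have the classical threshold rule: for some $0<\rho<\infty$,

$$r_i(n_i^*+1)\le\rho\le r_i(n_i^*),\qquad i=1,\dots,s.\tag{4}$$

*A pointwise bound.* Write $x=n-n^*$, so that $\sum_ix_i=0$, and put

$$A_i=\frac{v_i(n_i-1)}{v_i(n_i)},\qquad B_i=\frac{v_i(n_i+1)}{v_i(n_i)}.$$

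Let $\hat r_i=r_i(n_i)$ if $x_i>0$, and $\hat r_i=r_i(n_i+1)$ if $x_i<0$. This is the last ratio met in passing from $n_i^*$ to $n_i$, and it is positive and finite. For either sign of $x_i$, monotonicity and Eq. (4) give

$$\ln\frac{v_i(n_i^*)}{v_i(n_i)}\le-x_i\ln\hat r_i,\qquad x_i\ln\frac{\rho}{\hat r_i}\ge0,\qquad x_iA_i\ge\frac{x_i}{\hat r_i},\qquad x_iB_i\le x_i\hat r_i.\tag{5}$$

Take any $z>0$. We use the last two relations, then the second together with $\sinh'\ge1$, and finally the first:

$$\begin{aligned}\frac{x_i}{2}\Big(zA_i-\frac{B_i}{z}\Big)&\ge x_i\sinh\Big(\ln\frac z{\hat r_i}\Big)\\&\ge x_i\sinh\Big(\ln\frac z\rho\Big)+x_i\ln\frac\rho{\hat r_i}\\&\ge x_i\Big[\sinh\Big(\ln\frac z\rho\Big)+\ln\rho\Big]+\ln\frac{v_i(n_i^*)}{v_i(n_i)}.\end{aligned}$$

The inequality between the two ends is trivial for $x_i=0$. The square bracket does not depend on $i$, so it cancels on summation, leaving

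$$\Delta(n)\le\frac12\sum_{i=1}^sx_i\Big(zA_i-\frac{B_i}{z}\Big).\tag{6}$$

*Summation by parts.* Multiplying $V(n)$ by $A_i$ removes an entity from state $i$, and multiplying by $B_i$ adds one. With $n'=n\mp e_i$ and $x'=n'-n^*$, where $e_i$ is a unit vector,

$$\begin{aligned}Z_N\langle x_iA_i\rangle&=\sum_{|n'|=N-1,\ n_i'<b_i}(x_i'+1)V(n')\ \le\sum_{|n'|=N-1}(x_i'+1)V(n'),\\Z_N\langle x_iB_i\rangle&=\sum_{|n'|=N+1,\ n_i'>0}(x_i'-1)V(n')\ \ge\sum_{|n'|=N+1}(x_i'-1)V(n').\end{aligned}\tag{7}$$

The inequalities hold because $x_i'+1>0$ when $n_i'=b_i$, and $x_i'-1<0$ when $n_i'=0$. Now $\sum_i(x_i'+1)=s-1$ in the first line, and $\sum_i(x_i'-1)=-(s-1)$ in the second. Averaging Eq. (6) therefore gives

$$\langle\Delta\rangle\le\frac{s-1}{2Z_N}\Big(zZ_{N-1}+\frac{Z_{N+1}}z\Big).$$

We take the infimum over $z$. The sequence $Z_M$ is a convolution of log-concave sequences without internal zeros, and so is log-concave [14]. Hence

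$$\boxed{\ \langle\Delta\rangle\le(s-1)\frac{\sqrt{Z_{N-1}Z_{N+1}}}{Z_N}\le s-1.\ }\tag{8}$$

*Exponential moments.* For $t>0$ the weights $v_i^t$ are also log-concave, with the same $n^*$ and with shortfall $t\Delta$. Put $Y(t)=\sum_ne^{-t\Delta(n)}$. Applied to these weights, Eq. (8) reads $-tY'(t)/Y(t)\le s-1$, so

$$t^{s-1}Y(t)\ \text{ is non-decreasing in }t>0.\tag{9}$$

Since $\langle e^{\theta\Delta}\rangle=Y(1-\theta)/Y(1)$, it follows that

$$\boxed{\ \langle e^{\theta\Delta}\rangle\le(1-\theta)^{-(s-1)},\qquad0\le\theta<1.\ }\tag{10}$$

Markov's inequality with $\theta=1-(s-1)/a$ then gives

$$P(\Delta\ge a)\le\Big(\frac{ea}{s-1}\Big)^{s-1}e^{-a},\qquad a\ge s-1.\tag{11}$$

*Sharpness.* Take BE statistics with all $g_i=1$, $\beta>0$, $\varepsilon_1=0$ and $\varepsilon_i>0$ for $i\ge2$. Then $\Delta=\beta\sum_i\varepsilon_in_i$. As $N\to\infty$, the occupations $n_2,\dots,n_s$ become independent geometric variables, and

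$$\langle\Delta\rangle\to\sum_{i\ge2}\frac{\beta\varepsilon_i}{e^{\beta\varepsilon_i}-1},\qquad\langle e^{\theta\Delta}\rangle\to\prod_{i\ge2}\frac{1-e^{-\beta\varepsilon_i}}{1-e^{-(1-\theta)\beta\varepsilon_i}}.\tag{12}$$

As $\beta\to0$, these tend to $s-1$ and $(1-\theta)^{-(s-1)}$. This completes the proof of (i).

Two further limits will be useful. First, in the MB case $2\Delta$ converges in law to $\chi^2_{s-1}$ as $N\to\infty$, by the local limit theorem for the multinomial distribution. Fatou's lemma gives

$$\liminf_{N\to\infty}\langle\Delta\rangle_{MB}\ge\tfrac12(s-1).\tag{13}$$

Second, if every $g_i$ is multiplied by an integer $\gamma$, then at fixed $N$

$$\gamma^{-N}\mathbb W_{BE}\to\mathbb W_{MB}/N!,\qquad\gamma^{-N}\mathbb W_{FD}\to\mathbb W_{MB}/N!\qquad(\gamma\to\infty).\tag{14}$$

Every MB value of $\langle\Delta\rangle$ is therefore a limit of BE values and of FD values.

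*Accuracy of the digamma distributions.* Extend $\Phi=\ln V$ to real occupations using the gamma function. Let $n^\#$ maximize $\Phi$ subject to $|n|=N$ and $0\le n_i\le b_i$. When it is interior, $n^\#/N$ is the distribution in Eqs. (16)-(18) of [1]. For integer $0\le k<b_i$ and $0\le\tau\le1$, each statistic satisfies

$$0\le-(\ln v_i)''(k+\tau)\le\Psi'(1+\tau)+\Psi'(2-\tau),$$

because the trigamma function $\Psi'$ is positive and decreasing. Hence $\ln v_i$ exceeds its chord on $[k,k+1]$ by at most $-\ln[\Gamma(1+\tau)\Gamma(2-\tau)]\le\ln(4/\pi)$. By Eq. (4), these chords lie on or below the line of slope $\ln\rho$ through $(n_i^*,\ln v_i(n_i^*))$. Summing over $i$ gives $0\le\Phi(n^\#)-\Phi(n^*)\le s\ln(4/\pi)$, and with Eq. (8),

$$0\le\Phi(n^\#)-\langle\Phi(n)\rangle\le s-1+s\ln(4/\pi).\tag{15}$$

The exact maximum of [1] thus predicts the equilibrium mean of $\Phi$ to within $1.25$ per state, for every $N$. By contrast, the error of Stirling's approximation to $\ln\mathbb W_{MB}$ grows as $\frac12(s-1)\ln N$.

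## 3. Effect of an Arbitrary Decision

In [1], the cost of a decision is the fall in exact entropy from the initial to the observed distribution, in bits per entity. For a system initially assigned its most probable macrostate and then found in $n$, at $\beta=0$, this cost is

$$\Delta E(n)=\frac{H^x(n^*)-H^x(n)}{\ln2}=\frac{\Delta(n)}{N\ln2}.\tag{16}$$

With $s=2$, equal degeneracies, even $N$ and $n=(N,0)$, this reproduces Eqs. (32), (35) and (38) of [1]. Those formulas describe the most expensive outcome. Averaged over all outcomes, Eq. (8) gives

$$\langle\Delta E\rangle\le\frac{s-1}{N\ln2}\ \text{ bits per entity},\tag{17}$$

for any degeneracies. Observing a two-state system therefore costs on average at most $1/\ln2\approx1.44$ bits *in total*, whether it is of MB, BE or FD type. By Eq. (11), much larger costs are exponentially rare.

This cost should be distinguished from the Shannon entropy $\mathcal H_1=-\sum_nP(n)\ln P(n)$ of the record of the observation. The two are related by $\mathcal H_1=\mathcal H_\infty+\langle\Delta\rangle$, where $\mathcal H_\infty=-\ln P(n^*)$ is the min-entropy. More generally, the Rényi entropy of order $t$ satisfies $\mathcal H_t-\mathcal H_\infty=(1-t)^{-1}\ln[Y(t)/Y(1)]$. Eqs. (8) and (9) therefore give

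$$0\le\mathcal H_t-\mathcal H_\infty\le(s-1)\frac{\ln t}{t-1},\qquad t>0,\tag{18}$$

with the last factor read as $1$ at $t=1$. The constant is that of the continuous theory in dimension $s-1$ [8,9], and the example in Eq. (12) approaches it. Up to $s-1$ nats, the information in a complete observation is determined by the single probability $P(n^*)$.

## 4. Application to Isolated Systems

We now impose $\sum_i\varepsilon_in_i=E$ exactly, for an attainable $E$. A macrostate satisfying both constraints has probability proportional to $\mathbb W(n)$. In this section $n^*$ maximizes $\mathbb W$ under both constraints,

$$\Delta_E(n)=\ln\mathbb W(n^*)-\ln\mathbb W(n),$$

and $\langle\cdot\rangle_E$ denotes the corresponding average.

This distribution is that of Eq. (2) conditioned on the energy, and $\Delta_E(n)\le\Delta(n)$. Consequently, for any real spectrum and any $\beta$, the bounds $s-1$ and $(1-\theta)^{-(s-1)}$ still hold for $\Delta_E$ after averaging over $E$ with its canonical probability. A bound for *every* $E$ requires a different argument.

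Let $d=s-2\ge1$, and let the energies be integers, not all equal. After a shift and a change of unit, their minimum is $0$, their maximum is $L$, and their greatest common divisor is $1$. The displacement $x=n-n^*$ lies in the lattice

$$\Lambda=\Big\{x\in\mathbb Z^s:\ \sum_ix_i=0,\ \ \sum_i\varepsilon_ix_i=0\Big\}.$$

Call $u$ *conformal* to $x$ if each $u_i$ lies between $0$ and $x_i$. We write $\|\cdot\|$ for the $\ell_1$ norm.

*Splitting a displacement.* We first show that, for every $x\in\Lambda$ and integer $q\ge2$, there are $u^1,\dots,u^q\in\Lambda$, conformal to $x$, with

$$x=u^1+\dots+u^q,\qquad\|u^k-x/q\|\le R:=2(s-1)+16L.\tag{19}$$

1. Write $x$ as a sum of *moves* $e_i-e_j$ with $x_i>0>x_j$, by repeatedly matching a positive coordinate with a negative one until one of them is exhausted. At most $s-1$ types of move occur. Their energies $\varepsilon_i-\varepsilon_j$ lie in $[-L,L]$ and have total zero. Any sum of a subcollection is conformal to $x$. Add null moves until the number of moves is divisible by $q$.

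2. Sort the moves by increasing energy, keeping equal types adjacent, and deal them cyclically into $q$ hands. Each hand receives its share of each type to within one move. Its vector sum $h^k$ therefore satisfies $\|h^k-x/q\|\le2(s-1)$. The energies of the hands are non-decreasing in $k$, and by telescoping the last exceeds the first by at most $2L$. As they sum to zero, all lie in $[-2L,2L]$.

3. Reorder the hands, choosing one of non-negative energy whenever the running total is $\le0$, and one of non-positive energy otherwise. This is possible because the full total is zero, and it keeps the running total in $[-2L,2L]$. Order the moves within each hand by the same rule for as long as it can be followed. If it cannot, the remaining moves of that hand all have one sign and lead monotonically to the total at the end of the hand. The running energy thus stays in $[-2L,2L]$ after every move.

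4. Push the moves onto a stack in this order. Whenever a non-empty block at the top has zero energy, remove it. The partial energy sums of the stack, including the empty sum, are then distinct integers in $[-2L,2L]$. The stack therefore holds at most $4L$ moves, and it is empty at the end.

5. Let $u^k$ be the sum of the blocks removed while hand $k$ is processed. These vectors lie in $\Lambda$, are conformal to $x$, and sum to $x$. The vector $u^k-h^k$ is the difference between the stack's sums before and after that hand, so its norm is at most $16L$. This proves Eq. (19).

*Upper bound.* Put

$$F(x)=\Delta_E(n^*+x)=\sum_i\varphi_i(x_i),\qquad\varphi_i(k)=\ln\frac{w_i(n_i^*)}{w_i(n_i^*+k)}.$$

Each $\varphi_i$ is convex and vanishes at $0$, so it is superadditive on arguments of one sign. If $n^*+x$ is an allowed macrostate, so is each $n^*+u^k$, and $F(x)\ge\sum_kF(u^k)$. Hence some piece $u=u(x)$ satisfies

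$$F(u)\le F(x)/q,\qquad\|x-qu\|\le qR.$$

A given $u$ arises from at most $K_q$ displacements $x$, where $K_q$ is the number of $y\in\Lambda$ with $\|y\|\le qR$. Summing over allowed displacements,

$$\sum_xe^{-F(x)/q}\le K_q\sum_ue^{-F(u)}.\tag{20}$$

To estimate $K_q$, delete one coordinate of energy $0$ and one of energy $L$. This maps $\Lambda$ bijectively onto the sublattice of $\mathbb Z^d$ on which $\sum\varepsilon_iy_i\equiv0\pmod L$, which has index $L$. Its cosets form a connected graph under unit steps, so each has a representative of norm less than $L$. Translating the $K_q$ points by these representatives gives $LK_q$ distinct points of $\mathbb Z^d$, each of norm at most $qR+L$. Since $s-1\le2d$ and $q\ge2$, we have $qR+L+d\le q(4.5d+16.5L)$, and so

$$LK_q\le2^d\binom{qR+L+d}{d}\le\Big(\frac{2e(qR+L+d)}{d}\Big)^d\le\big[90q(1+L/d)\big]^d.$$

Eq. (20) now gives, for all $N$, $E$ and degeneracies,

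$$\boxed{\ \big\langle e^{(1-1/q)\Delta_E}\big\rangle_E\le\frac1L\big[90q(1+L/d)\big]^d,\qquad q=2,3,\dots\ }\tag{21}$$

Markov's inequality with $q=\lceil a/d\rceil$, and Jensen's inequality with $q=2$, yield

$$P(\Delta_E\ge a)\le\frac1L\Big[\frac{490a}{d}\Big(1+\frac Ld\Big)\Big]^de^{-a},\qquad a>d,\tag{22}$$

$$\langle\Delta_E\rangle_E\le2d\ln[180(1+L/d)]\le17d\ln(2+L/d).\tag{23}$$

For equally spaced levels $L=d+1$, so the mean shortfall is $O(s)$ at every energy.

*Lower bounds.* For a given statistic, let $\mathcal M(d,L)$ be the supremum of $\langle\Delta_E\rangle_E$ over all $N$, $E$, degeneracies, and choices of $d+2$ integer energies in $[0,L]$, not all equal. Distinct states may share an energy. Let $d\ge2$. By Eq. (14), a lower bound for MB statistics holds for all three.

First give $d+1$ states energy $0$ and one state energy $1$, and take $E=0$. Eq. (13) gives $\mathcal M\ge d/2$.

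Next, for $L\ge2$, take one state of energy $0$, $d$ states of energy $1$ and one of energy $L$, with $N=E=L$. The top state has degeneracy $G=\lceil d^L/L\rceil$, and the others have degeneracy $1$. There are two possibilities:

- One entity is in the top state and the rest are in the ground state. This single macrostate has weight $LG\in[d^L,2d^L]$.
- All entities are in the middle states. These macrostates have total weight $d^L$, and hence probability at least $1/3$.

In the second case $\Delta_E\ge-\ln m$, where $m$ is the largest probability in the symmetric multinomial distribution with $L$ trials and $d$ cells. Represent that distribution by independent Poisson variables of mean $L/d$, conditioned on their sum. A Poisson probability with mean $\lambda$ is at most $(2e\lambda)^{-1/2}$ [15], and $e^{-L}L^L/L!\ge1/(e\sqrt L)$. Therefore

$$m\le e\sqrt L\Big(\frac d{2eL}\Big)^{d/2}\le\Big(\frac dL\Big)^{(d-1)/2},$$

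so that $\mathcal M\ge\frac16(d-1)\ln(L/d)$. We use the first example for $L/d\le e^6$ and the second otherwise. With Eq. (23), this gives, in each statistic,

$$\boxed{\ \tfrac1{13}\,d\ln(2+L/d)\le\mathcal M(d,L)\le17\,d\ln(2+L/d).\ }\tag{24}$$

For BE statistics the leading constant can also be found. Fix $d\ge2$ and let $L\to\infty$. Take the distinct energies $0,1,\dots,d,L$, with $N=E=L$, and degeneracy $1$ except in the top state. The macrostates with an empty top state have weight $1$. They correspond to the partitions of $L$ into parts at most $d$, whose number $T$ is of order $L^{d-1}$. The one remaining macrostate has weight equal to the top degeneracy, which we choose as $G=\lceil T/\ln T\rceil$. Then

$$\langle\Delta_E\rangle_E=\frac{T\ln G}{T+G}=(d-1)\ln L-O(\ln\ln L).$$

Conversely, the right side of Eq. (21) is at most $(180q)^dL^{d-1}$, an expression which increases with $L$ and so also covers narrower spectra. Jensen's inequality with $q=\lceil\ln L\rceil$ gives the matching upper bound. Thus

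$$\mathcal M_{BE}(d,L)=(d-1)\ln L+O_d(\ln\ln L),\tag{25}$$

which completes the proof of (ii). In these examples the most probable macrostate is isolated, while much of the probability is spread over many lighter ones. The mean shortfall can exceed Jaynes' limiting value $d/2$ by an arbitrarily large factor.

*Occupation numbers.* For MB and FD statistics, the entropy bound also controls the macrostate itself. The second difference of $-\ln w_i$ at $k$ is at least $\ln(1+1/k)\ge1/(k+1)$. Split $x=u+u'$ by Eq. (19) with $q=2$. The quantity $\varphi_i(x_i)-\varphi_i(u_i)-\varphi_i(u_i')$ is a sum of $|u_i||u_i'|$ second differences, each at least $1/\max(n_i,n_i^*)$. Since $F(u),F(u')\ge0$,

$$\Delta_E(n)\ge\sum_{i:\,x_i\ne0}\frac{|u_i||u_i'|}{\max(n_i,n_i^*)}.$$

The denominators sum to at most $2N$, so the Cauchy-Schwarz inequality gives $\sum_i\min(|u_i|,|u_i'|)\le\sqrt{2N\Delta_E}$. Also $\|x\|=2\sum_i\min(|u_i|,|u_i'|)+\|u-u'\|$, with $\|u-u'\|\le2R$. Averaging and using Eq. (23),

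$$\frac{\langle\|n-n^*\|\rangle_E}{N}\le\sqrt{\frac{136\,d\ln(2+L/d)}{N}}+\frac{4(d+1)+32L}{N}.\tag{26}$$

The observed frequencies therefore approach the exact most probable ones at the rate $N^{-1/2}$. The bound is uniform in the energy and the degeneracies, and needs no tolerance on the constraints.

## 5. Concluding Remarks

The exact entropies of [1] support the method of the most probable distribution at every finite $N$, with an entropy error that does not grow with $N$. In contact with a heat bath, the mean error is at most one nat per free occupation number. In an isolated system the arithmetic of the spectrum also matters, and its worst-case effect is the logarithm in Eq. (24).

Two constants remain undetermined. For MB or FD statistics taken alone, Eqs. (8), (13) and (14) place the supremum of $\langle\Delta\rangle$ between $(s-1)/2$ and $s-1$. We expect the lower value to be correct, but have not proved it. The counterpart of Eq. (25) for these two statistics is likewise known here only up to the constant factor in Eq. (24).
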